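\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\fhi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}

\title{Sharp weak-strong uniqueness and non-uniqueness of weak solutions for a Cahn-Hilliard model with chemotaxis}
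\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the three-dimensional Cahn-Hilliard system with logarithmic potential, coupled to a Keller-Segel equation for a nutrient $\sigma$, without logistic damping. Lasarzik, Rocca and Schimperna proved that a weak solution coincides with a strong one when the latter exists. We show that two weak solutions with the same data coincide as soon as one of them has $\sigma\in L^\infty(0,T;L^{3/2})$, and that the exponent $3/2$ is optimal. Indeed, for every sufficiently large chemotactic coefficient, there is a finite energy datum which generates a continuum of solutions. They belong to $C([0,T];L^p)$ for all $p<3/2$, are bounded for positive times, and satisfy the energy and entropy laws as equalities.

\medskip\noindent{\bf Key words:} Cahn-Hilliard equation, chemotaxis, weak-strong uniqueness, non-uniqueness, discretely self-similar solutions, capacity.

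\medskip\noindent{\bf AMS (MOS) Subject Classification:} 35A02, 35D30, 35K61, 35Q92, 92C17.
\end{abstract}

\section{Introduction}

This paper deals with uniqueness for the system
\begin{subequations}\label{eq}
\begin{align}
&\partial_t\fhi=\Delta\mu,\qquad \mu=-\Delta\fhi+\beta(\fhi)-\lambda\fhi-\chi\sigma,\label{eq:1}\\
&\partial_t\sigma=\Delta\sigma-\chi\dive(\sigma\nabla\fhi)+\alpha(\fhi,\sigma)\sigma,\label{eq:2}
\end{align}
\end{subequations}
posed in a smooth bounded domain $\Omega\subset\R^3$, with no-flux boundary conditions and initial data $(\fhi_0,\sigma_0)$. Here $\beta(r)=\ln(1+r)-\ln(1-r)$. In tumor growth models $\fhi\in(-1,1)$ is the phase variable and $\sigma\ge0$ is a nutrient. The free energy is
\[
\mathcal E=\io\tfrac12|\nabla\fhi|^2+F(\fhi)+\sigma(\ln\sigma-1)+\chi\sigma(1-\fhi),\qquad F'(r)=\beta(r)-\lambda r .
\]

With a logistic source, the model was studied in \cite{RSS}, and in \cite{SS} it was shown to be well posed for $\sigma_0\in H^{1/2}$ if the damping is large compared with $\chi^2$. Without damping, global strong solutions in two dimensions were obtained in \cite{GHW}. In three dimensions, Lasarzik, Rocca and Schimperna \cite{LRS} constructed global weak solutions, subject to an energy and an entropy inequality, and local strong solutions for $H^2$ data. They proved that the two coincide, under a square-root Lipschitz condition on $\alpha$. Their argument uses the boundedness of the strong nutrient, and it leaves open whether weak solutions are unique.

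We answer this question in the negative and locate the threshold. Weak-strong uniqueness holds when the ``strong'' nutrient is merely in $L^\infty(0,T;L^{3/2})$, for every $\chi$ and every bounded Lipschitz $\alpha$ (Theorem~\ref{thm:u}). For large $\chi$ it fails in $C([0,T];L^p)$ for every $p<3/2$, even if $\alpha=0$ (Theorem~\ref{thm:nu}).

The counterexample follows the strategy of Jia and \v Sver\'ak \cite{JS}, who derive non-uniqueness from the instability of a self-similar solution. It was carried out for supercritical heat equations in \cite{GHLL}. The closest work is that of Luongo and Pappalettera \cite{LP}, who treat in this way the parabolic-elliptic Keller-Segel equation below $L^{n/2}$.

That equation describes \eqref{eq} at small scales, but only where $\fhi$ stays away from $1$. A self-similar density $c|x|^{-2}$ has a divergent Newtonian potential. One thus expects it to push $\fhi$ towards $1$, which switches the attraction off. Two steps overcome this obstruction. First, we build unstable \emph{discretely} self-similar solutions whose potential grows as slowly as we wish per dyadic scale. Second, we concentrate their initial mass on Cantor sets of zero capacity. On these sets $\fhi$ saturates, so the mass is almost invisible to the phase field until diffusion releases it. The screening estimates are of the type used in Wiener's criterion.

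\medskip\noindent{\bf Plan of the paper.}
Section~\ref{sec:main} contains the statements, and Section~\ref{sec:pre} treats the two equations separately. Uniqueness is proved in Section~\ref{sec:u}. The unstable Keller-Segel solution is built in Section~\ref{sec:ks} and used in Section~\ref{sec:nu} to prove non-uniqueness.

\section{Assumptions and main results}\label{sec:main}

\subsection{Notation}
We write $V=H^1(\Omega)$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\psi\|_*=\|\nabla(-\Delta)^{-1}\psi\|_2$ for $\psi$ of zero mean. We assume $0\in\Omega$, and $B_r=B_r(0)$. For functions on $\R^3$ we set
\[
\Gamma[f]=\frac1{4\pi|x|}*f,\qquad E[f]=\Big(\nabla\frac1{4\pi|x|}\Big)*f,\qquad
P_t(x)=t^{-3/2}\big(1+|x|/\sqrt t\big)^{-6}.
\]
In convolutions, functions on $\Omega$ are extended by zero. We always put $y=x/\sqrt t$.

\subsection{Weak solutions}
\begin{hypothesis}\label{hyp}
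We have $\chi>0$ and $\lambda\ge0$, and $\alpha$ is bounded and Lipschitz. The datum $\fhi_0\in V$ satisfies $|\fhi_0|\le1$ and has mean in $(-1,1)$, and $0\le\sigma_0\in L^1(\Omega)$.
\end{hypothesis}

\begin{definition}\label{def}
A weak solution on $[0,T]$ is a triple with
\begin{gather*}
\fhi\in L^\infty(0,T;V)\cap H^1(0,T;V'),\qquad \mu\in L^2(0,T;V),\qquad \beta(\fhi)\in L^1(\Omega\times(0,T)),\\
0\le\sigma\in C_w([0,T];L^1(\Omega)),\qquad (\sigma e^{-\chi\fhi})^{1/2}\in L^2(0,T;V),
\end{gather*}
which attains the data and satisfies \eqref{eq} and the boundary conditions weakly. The nutrient flux is understood as $e^{\chi\fhi}\nabla(\sigma e^{-\chi\fhi})$.
\end{definition}

This class contains the solutions of \cite[Def.~2.3]{LRS}. No energy or entropy inequality is required.

\begin{theorem}[Weak-strong uniqueness]\label{thm:u}
Let Hypothesis~\ref{hyp} hold.
\begin{itemize}
\item[(i)] If $\sigma_0\in L^{3/2}(\Omega)$, then there is exactly one weak solution on some interval $[0,T_0]$.
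\item[(ii)] Two weak solutions on $[0,T]$ with the same data coincide if one of them satisfies $\sigma\in L^\infty(0,T;L^{3/2}(\Omega))$.
\end{itemize}
\end{theorem}

\begin{theorem}[Non-uniqueness]\label{thm:nu}
There is $\chi_0=\chi_0(\Omega)$ with the following property. Let $\chi\ge\chi_0$, and let $\lambda,\alpha$ be as in Hypothesis~\ref{hyp}. Then there are $T>0$ and data satisfying Hypothesis~\ref{hyp}, with
\[
\inf\sigma_0>0,\qquad \sigma_0\in L^p(\Omega),\quad \fhi_0\in W^{2,p}(\Omega)\quad\text{for all }p<3/2,
\]
from which a continuum of distinct weak solutions emanates. Each of them has these properties:
\begin{itemize}
\item[(a)] $\sigma\in C([0,T];L^p(\Omega))$ for all $p<3/2$;
\item[(b)] $\|\sigma\|_\infty$ and $\|\fhi\|_{W^{2,6}}$ are bounded on $[t_1,T]$ for each $t_1>0$;
\item[(c)] $\ln\sigma\in C([0,T];L^1(\Omega))\cap L^2(0,T;V)$, and the identities
\begin{gather}
\partial_t\ln\sigma-\dive(\nabla\ln\sigma-\chi\nabla\fhi)=|\nabla\ln\sigma|^2-\chi\nabla\fhi\cdot\nabla\ln\sigma+\alpha,\label{ent}\\
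\mathcal E(t)+\int_0^t\!\!\io|\nabla\mu|^2+\sigma|\nabla(\ln\sigma-\chi\fhi)|^2=\mathcal E(0)+\int_0^t\!\!\io\alpha\sigma\big(\ln\sigma+\chi(1-\fhi)\big)\label{ene}
\end{gather}
hold on $[0,T]$, the first one weakly with no-flux conditions.
\end{itemize}
In particular, they are weak solutions in the sense of \cite[Def.~2.3]{LRS}.
\end{theorem}

\begin{remark}
By (b) and Theorem~\ref{thm:u}, two of these solutions which agree at a positive time agree afterwards. So the branching takes place at $t=0$. We do not decide whether uniqueness below $L^{3/2}$ holds for small $\chi$.
\end{remark}

\section{Preliminaries}\label{sec:pre}

Set $u=\chi^2\sigma$, $\Phi=\chi\fhi$, $\nu=\chi\mu$ and $\beta_\chi(r)=\chi\beta(r/\chi)$, so that $\beta_\chi'\ge2$. System \eqref{eq} becomes
\begin{gather}
u_t=\Delta u-\dive(ub)+au,\label{FP}\\
\Phi_t=\Delta\nu,\qquad-\Delta\Phi+\beta_\chi(\Phi)=u+\nu+\lambda\Phi,\label{CH}\\
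b=\nabla\Phi,\qquad a=\alpha(\Phi/\chi,u/\chi^2).\label{close}
\end{gather}
We use the classical local boundedness, H\"older and Harnack estimates for parabolic equations with bounded drift \cite{LSU,Lie}. We also use that the Neumann heat kernel satisfies $p_t(x,x')+\sqrt t\,|\nabla_{x'}p_t(x,x')|\le CP_t(x-x')$ for $t\le1$, and that $P_{t-s}*P_s\le CP_t$.

Let $\eps_1=\eps_1(\Omega)>0$ be the small constant fixed in the next proof. For $K\ge0$, we call $(b,a)$ \emph{$K$-admissible} if
\[
\sqrt t\,|b|\le\eps_1+K1_{\{|y|\le K\}},\qquad |a|\le\sup|\alpha| .
\]

\begin{lemma}\label{lem:FP}
Let $0\le u_0\in L^{54/37}(\Omega)$. If $K>0$, assume also $\int_{B_r}u_0\le Kr$ for all $r$. For $T$ small and every $K$-admissible pair, \eqref{FP} has a unique solution such that
\begin{equation}\label{maj}
0\le u\le C\,P_t*u_0+C_K\sqrt t\,P_t .
\end{equation}
Here $C$ depends only on $\Omega$, and $C_K=0$ if $K=0$. Moreover, with constants which also depend on $u_0$ and $K$,
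\begin{equation}\label{ub}
\|u(t)\|_2\le Ct^{-5/18},\qquad\|u(t)\|_6\le Ct^{-7/9},\qquad\int_{t/2}^t\|u_t\|_{V'}^2\le Ct^{-5/9}.
\end{equation}
\end{lemma}

\begin{proof}
Write $b=b'+b''$ with $\sqrt t|b'|\le K1_{\{|y|\le K\}}$ and $\sqrt t|b''|\le\eps_1$. Suppose first that $b$ vanishes for small times, so that a nonnegative solution exists.

If $K>0$, take a smooth $\psi$ which equals $|x|^2$ near $0$, is positive elsewhere, and is constant near $\partial\Omega$. For fixed $t$, testing with $(1+\psi/t)^{-1}$ and using Gr\"onwall's lemma gives $\int_{B_{2K\sqrt t}}u(s)\le C_K\sqrt t$ for $s\le t$. By local boundedness, $u\le C_K/t$ on $\{|y|\le K\}$. Hence $b'$ contributes at most $C_K\sqrt tP_t$ to Duhamel's formula.

Since $\int_0^t(s(t-s))^{-1/2}ds=\pi$, for small $\eps_1$ and $T$ the terms with $b''$ and $a$ define an operator of norm at most $1/2$. This holds in $L^\infty(0,T;L^1)$ and in the supremum norm weighted by $P_t*u_0+C_K\sqrt tP_t$. A Neumann series gives \eqref{maj}. General drifts are reached by approximation.

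For the difference $d$ of two solutions, the same splitting gives $\|d(t)\|_1\le C\sqrt t$. As $\|d(t)\|_1\le e^{Ct}\|d(s)\|_1$ for $0<s<t$, we get $d=0$. Finally, \eqref{ub} follows from Young's inequality and the $L^2$ energy estimate on $(t/2,t)$.
\end{proof}

In the next lemma constants may depend on all the data. We denote by $\Psi(t)$ the solution of
\begin{equation}\label{ell}
-\Delta\Psi+\beta_\chi(\Psi)=u(t)\ \text{ in }\Omega,\qquad\partial_n\Psi=0 .
\end{equation}
By the maximum principle, $0\le\Psi(t)$ and $\sup\Psi(t)<\chi$ for $t>0$.

\begin{lemma}\label{lem:CH}
For $u$ as in Lemma~\ref{lem:FP}, \eqref{CH} has a unique solution $\Phi\in L^\infty(0,T;V)\cap H^1(0,T;V')$, $\nu\in L^2(0,T;V)$. It satisfies $\Phi_t\in L^2_{\rm loc}((0,T];V)$, $\beta_\chi(\Phi)\in L^2(0,T;L^1)$ and
\begin{equation}\label{W26}
\|\Phi\|_{W^{2,6}}+\|\beta_\chi(\Phi)\|_6\le C(\|u\|_6+t^{-1/2}).
\end{equation}
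If $\Phi_0=\Psi(0)$, then
\begin{equation}\label{quasi}
\|\Phi(t)-\Phi_0\|_V\le Ct^{2/9},\qquad\sqrt t\,\|\nabla\Phi(t)-\nabla\Psi(t)\|_\infty\le Ct^{1/72}.
\end{equation}
\end{lemma}

\begin{proof}
For sources in $H^1(0,T;V')\cap L^\infty(0,T;L^6)$, the solvability of \eqref{CH} and the computations below are standard \cite{KNP,MZ}. We apply them to $u(\max(t,\tau))$ and let $\tau\to0$. Testing a difference of solutions with $(-\Delta)^{-1}$ of itself gives uniqueness, and continuous dependence on $u\in L^2(0,T;V')$.

Let $I(\Phi)=\io\frac12|\nabla\Phi|^2+\hat\beta_\chi(\Phi)-u_0\Phi$, where $\hat\beta_\chi'=\beta_\chi$. The energy identity reads
\[
I(\Phi(t))-I(\Phi_0)+\int_0^t\|\nabla\nu\|_2^2=\int_0^t\langle\Phi_t,u-u_0+\lambda\Phi\rangle .
\]
By \eqref{ub}, $\int_0^t\|u_t\|_{V'}\le Ct^{2/9}$. Integrating by parts in time, we bound the right-hand side by
\[
Ct^{2/9}\sup_{s\le t}\|\Phi(s)-\Phi_0\|_V+\tfrac12\int_0^t\|\nabla\nu\|_2^2+Ct .
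\]
This gives the energy bounds. If $\Phi_0=\Psi(0)$, then $I(\Phi)-I(\Phi_0)\ge\frac12\|\Phi-\Phi_0\|_V^2$, so that $\|\Phi-\Phi_0\|_V^2+\int_0^t\|\nabla\nu\|_2^2\le Ct^{4/9}$.

Difference quotients in time give $\frac d{dt}\|\nabla\nu\|_2^2+\|\nabla\Phi_t\|_2^2\le C\|\nabla\nu\|_2^2+C\|u_t\|_{V'}^2$. Testing with $\Phi$ minus its mean bounds $\|\beta_\chi(\Phi)\|_1$, hence the mean of $\nu$, by $C(1+\|\nabla\nu\|_2)$. Averaging over $(t/2,t)$, we find $\|\nu\|_V\le Ct^{-1/2}$ in general, and $\|\nu\|_V\le Ct^{-5/18}$ if $\Phi_0=\Psi(0)$. Testing with $\beta_\chi(\Phi)^5$ gives \eqref{W26}.

Let now $\Phi_0=\Psi(0)$ and $D=\Phi-\Psi$. Since $\|\Psi-\Phi_0\|_V\le\|u-u_0\|_{V'}$, we have $\|D\|_6\le Ct^{2/9}$. Kato's inequality gives $|D|\le(k-\Delta)^{-1}(|\nu+\lambda\Phi|+k|D|)$, and this resolvent has norm at most $Ck^{-3/4}$ from $L^6$ to $L^\infty$. With $k=t^{-1/2}$ we obtain $\|D\|_\infty\le Ct^{7/72}$. Also $\|D\|_{W^{2,6}}\le Ct^{-7/9}$. We conclude by
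\begin{equation}\label{GN}
\|\nabla D\|_\infty\le C\|D\|_\infty^{1/3}\|D\|_{W^{2,6}}^{2/3}.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lem:map}
As $(b,a)$ ranges over the $K$-admissible pairs, $u$, $\Phi$ and $\nabla\Phi$ are bounded and equicontinuous on each $\overline\Omega\times[t_1,T]$, $t_1>0$. They depend continuously on $(b,a)$ for uniform convergence on these sets. If \eqref{close} holds, they yield a weak solution with $\sigma\in C([0,T];L^1)$ and $\fhi\in L^2(0,T;H^2)$.
\end{lemma}

\begin{proof}
Equicontinuity follows from H\"older estimates, \eqref{W26} and the bound on $\Phi_t$. Continuity follows from compactness and uniqueness. If $b=\nabla\Phi$, then $\|ub\|_1\le Ct^{-5/18}$, so Duhamel's formula gives continuity in $L^1$ at $t=0$. Also $\io u|b|^2\le\|u\|_2\|b\|_2\|b\|_\infty\le Ct^{-7/9}$, so testing with $\ln u$ gives $\sqrt u\in L^2(0,T;V)$. Finally, $\|\Delta\Phi\|_2\le C(1+\|u\|_2+\|\nu\|_2)$.
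\end{proof}

\section{Local existence and weak-strong uniqueness}\label{sec:u}

In this section we prove Theorem~\ref{thm:u}. Let $\sigma_0\in L^{3/2}(\Omega)$.

\medskip\noindent{\it Step 1: a regular solution.}
By density, $\|P_t*u_0\|_6=o(t^{-3/4})$ and $\|P_t*u_0\|_\infty=o(t^{-1})$. By \eqref{W26} and the inequality \eqref{GN} applied to $\Phi$, we have $\sqrt t\|\nabla\Phi\|_\infty\to0$, uniformly over $0$-admissible pairs. So for small $T_0$ the map $(b,a)\mapsto(\nabla\Phi,\alpha(\Phi/\chi,u/\chi^2))$ preserves the continuous $0$-admissible pairs. By Lemma~\ref{lem:map}, it is continuous and compact for the norm $\sup t^{1/4}(\sqrt t|b|+|a|)$. Schauder's theorem gives a weak solution $(\tilde\fhi,\tilde\mu,\ts)$ with
\begin{equation}\label{good}
\sup_t\|\ts(t)\|_{3/2}<\infty,\qquad o_\tau:=\sup_{t\le\tau}t\big(1+\|\ts(t)\|_\infty\big)\to0\quad\text{as }\tau\to0 .
\end{equation}

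\noindent{\it Step 2: regularity of an arbitrary weak solution.}
Let $w=\sigma e^{-\chi\fhi}$ and $v=\min(\sqrt w,k)$. Test the equation for $\mu$ with $(1-\fhi)v^2$. Since $\sigma\ge0$ and $\beta(\fhi)(1-\fhi)\le C$, we get
\[
\io v^2|\nabla\fhi|^2\le C\|\nabla v\|_2^2+C\io(1+|\mu|)v^2 .
\]
We have $w\in L^\infty(0,T;L^1)\cap L^1(0,T;L^3)\subset L^4(0,T;L^{6/5})$. Letting $k\to\infty$ shows that $\sqrt\sigma\,\nabla\fhi$, and thus $\nabla\sqrt\sigma$, belongs to $L^2(\Omega\times(0,T))$. For a.e.\ $t$ we have $\sigma\in L^3$, hence $\fhi\in H^2$ and
\[
\|\Delta\fhi\|_2^2\le\io\nabla(\mu+\chi\sigma+\lambda\fhi)\cdot\nabla\fhi .
\]
Therefore $\fhi\in L^2(0,T;H^2)$. As $\fhi$ is bounded, $\nabla\fhi\in L^4(\Omega\times(0,T))$.

\medskip\noindent{\it Step 3: a relative entropy inequality.}
Set $\psi=\fhi-\tilde\fhi$, $\Theta(r,s)=(r-s)^2/(r+s)$ and $\cH=\io\Theta(\sigma,\ts)$. Let $(b,a)$ and $(\tilde b,\tilde a)$ be given by \eqref{close}. We claim that
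\begin{equation}\label{rel}
\cH(t)\le C\int_0^t\!\!\io\ts|\nabla\psi|^2+\Theta(\sigma,\ts)+|a-\tilde a||\sigma-\ts| .
\end{equation}
We use a duality argument which is classical for Fokker-Planck equations \cite{BKRS}. Choose smooth compactly supported $b_n\to b$ in $L^2((\sigma+\ts)\,dx\,dt)$, and $a_n\to a$ boundedly a.e. Let $\sigma_n$ solve \eqref{FP} with these coefficients and datum $\sigma_0$. Let $g$ solve the adjoint Neumann problem on $(0,t)$, with $g(t)\in C_c^\infty(\Omega)$ and $|g(t)|\le1$. Then
\[
\io(\sigma-\sigma_n)(t)g(t)=\int_0^t\!\!\io\sigma\big((b-b_n)\cdot\nabla g+(a-a_n)g\big).
\]
Testing \eqref{eq:2} with $g^2$ gives $\iint\sigma|\nabla g|^2\le C+C\iint\sigma|b-b_n|^2$. Hence $\sigma_n\to\sigma$ in $L^\infty(0,T_0;L^1)$.

If $\sigma_0=0$, then $\sigma=\ts=0$. Otherwise $r=\sigma_n$ and $s=\ts$ are continuous and positive for $t>0$. With $X=s\nabla r-r\nabla s$,
\[
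\frac d{dt}\io\Theta=\io\frac{8X\cdot\big(rs(b_n-\tilde b)-X\big)}{(r+s)^3}+\tilde a\Theta+(a_n-\tilde a)r\Theta_r .
\]
The first term is at most $2s|b_n-\tilde b|^2$, and $|r\Theta_r|\le3|r-s|$. Integrating and letting $n\to\infty$ proves \eqref{rel}.

\medskip\noindent{\it Step 4: conclusion.}
By \eqref{good}, $\|\ts\|_2\le Ct^{-1/4}$. So Step~2 and \eqref{rel} give $\cH(t)\le Ct^{1/4}$, and $Q_\tau=\sup_{t\le\tau}t^{-1/4}\cH(t)$ is finite. Observe that
\begin{equation}\label{elem}
|r-s|\le3\Theta\ \text{ if }r>2s,\qquad|r-s|^2\le3s\Theta\ \text{ if }r\le2s .
\end{equation}
Since $\io\ts\psi^2\le C\|\ts\|_{3/2}\|\nabla\psi\|_2^2$, the difference of the equations \eqref{eq:1} gives
\[
\tfrac12\tfrac d{dt}\|\psi\|_*^2+\|\nabla\psi\|_2^2\le\lambda\|\psi\|_2^2+\chi\io|\sigma-\ts||\psi|\le C\|\psi\|_*^2+\tfrac12\|\nabla\psi\|_2^2+C\cH .
\]
Thus $\int_0^t\|\nabla\psi\|_2^2\le CQ_\tau t^{5/4}$ for $t\le\tau$. By \eqref{elem} we also have $|a-\tilde a||\sigma-\ts|\le C(1+\ts)\Theta+C\ts\psi^2$. So \eqref{rel} and a dyadic summation yield
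\[
\cH(t)\le Co_\tau\int_0^t\big(\|\nabla\psi\|_2^2+\cH\big)\frac{ds}s\le Co_\tau Q_\tau t^{1/4}.
\]
As in Nagumo's criterion, $Q_\tau=0$ for small $\tau$. Every weak solution therefore agrees with the regular one for a short time.

In case (ii), weak continuity shows that $\sigma(t)\in L^{3/2}$ for every $t$, and that the maximal interval of coincidence is closed. Restarting the argument at its endpoint shows that it is $[0,T]$. Assertion (i) follows from (ii) and \eqref{good}. \qed

\section{An unstable solution of the Keller-Segel equation}\label{sec:ks}

\subsection{Functional setting}
For scalar $f$ and vector $b$ on $\R^3\times(0,\infty)$, set
\[
[f]_p(t)=\sup_xt(1+|y|)^p|f|,\qquad\{b\}_p(t)=\sup_x\sqrt t\,(1+|y|)^p|b| .
\]
We write $[f]=[f]_{3/2}$, and $Z$ is the space with norm $\|f\|_Z=\sup_t[f](t)$. Let
\[
\cD(g)=-\int_0^t\dive e^{(t-s)\Delta}g(s)\,ds,\qquad\cB(f,g)=\cD(fE[g]),\qquad A_vf=\cB(v,f)+\cB(f,v).
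\]
The Keller-Segel equation is $u=e^{t\Delta}u_0+\cB(u,u)$. We have $[e^{t\Delta}u_0]_2\le C\sup|x|^2|u_0|$, and $\{E[f]\}_{p-1}\le C[f]_p$ for $1<p<3$. For $p<3$, the convolution of $(|x|+\sqrt s)^{-p}$ with the modulus of the gradient of the heat kernel at time $t-s$ is at most $C(t-s)^{-1/2}(|x|+\sqrt t)^{-p}$. Hence
\begin{equation}\label{bil}
[\cD(fb)]_{p+p'}(t)\le C\int_0^t[f]_p\{b\}_{p'}\frac{ds}{\sqrt{s(t-s)}},\qquad2\le p+p'<3 .
\end{equation}
This has two consequences.

\medskip\noindent{\bf (V)} \emph{If $\sup_I[v]+\int_I[v]\,dt/t\le L$ on an interval $I$, then $f=g+A_v(1_If)$ is uniquely solvable on $I$, and $\sup_I[f]\le C(L)\sup_I[g]$.} Indeed, split $I$ into boundedly many pieces on which $\int[v]^3dt/t$ is small. On each of them the operator is a contraction, by H\"older's inequality.

\medskip\noindent{\bf (F)} \emph{Floquet theory.} For $\Lambda\ge4$ let $\cS f(x,t)=\Lambda^2f(\Lambda x,\Lambda^2t)$. Call $v\in Z$ \emph{periodic} if $\cS v=v$. Identify $f$ with the sequence of the restrictions $f_j$ of $\cS^jf$ to $1<t\le\Lambda^2$. For periodic $v$ we have $(A_vf)_j=\sum_{i\ge0}A_if_{j-i}$, and $\|A_i\|\le C\Lambda^{-i}$ by \eqref{bil}.

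The symbol $\hat A(z)=\sum A_iz^i$ is holomorphic for $|z|<\Lambda$. It is compact, because its values decay like $|y|^{-2}$ and are locally H\"older continuous. A \emph{characteristic value} is a point $z$ at which $I-\hat A(z)$ is not invertible. By (V), $0$ is not one.

Let $\Pi$ be the finite rank operator of averaging over a fine grid in a large box. We can arrange $\|(I-\Pi)\hat A\|\le1/2$ for $|z|\le3$. In this disc the characteristic values are then the zeros of
\[
D(z)=\det\big(I-\Pi\hat A\,(I-(I-\Pi)\hat A)^{-1}\big)\big|_{\operatorname{ran}\Pi}.
\]
This function is holomorphic, and analytic in any parameter on which $v$ depends analytically.

A characteristic value $z$ gives a nonzero solution $f_j=z^{-j}f_0$ of $f=A_vf$. If there is none on the circle $|z|=\Lambda^{-2\gamma}$, then convolution with the Laurent coefficients of $(I-\hat A)^{-1}$ inverts $I-A_v$ in the norm $\sup_tt^{-\gamma}[f]$.

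\begin{proposition}\label{prop:ks}
For every $c_0>0$ there are $\Lambda\in2^{\mathbb N}$ and a periodic solution $\bar u=e^{t\Delta}\bar u_0+\cB(\bar u,\bar u)$ with the following properties. The function $|x|^2\bar u_0$ is invariant under $x\mapsto\Lambda x$ and lies between two positive constants, and
\begin{equation}\label{avg}
\int_{1<|x|<\Lambda}\frac{\bar u_0}{|x|}\le c_0\ln\Lambda .
\end{equation}
Moreover, $A_{\bar u}$ has no characteristic value on $|z|=1$, and at least one in $|z|<1$.
\end{proposition}

\subsection{The building block}
For radial solutions, $m=\int_0^ru\,s^2ds$ solves $m_t=m_{rr}-\frac2rm_r+mm_r/r^2$. Self-similar solutions $U^\sharp=t^{-1}U(|y|)$, with $m=r^3W(|y|)/t$, are given by
\[
rW'=U-3W,\qquad U'=-r\big(UW+\tfrac12(U-W)\big),\qquad W(0)=\omega>0,\quad U(0)=3\omega .
\]
See \cite{BKW,LP} for these profiles. We prove the properties that we need.

\begin{lemma}\label{lem:U}
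The profile is global, $0<U\le3W\le3\omega$, and $r^2W\le4$. If $\omega$ is large, then $r^2W$ and $r^2U$ are within $1/20$ of $2$ on an interval $[\rho,e^{2\pi}\rho]$, where $\rho\to0$ as $\omega\to\infty$.
\end{lemma}

\begin{proof}
At a first zero of $U$ we would have $U'=rW/2>0$, so $U,W>0$. Put $X=r^2W$ and $Y=r^2U$, and let a dot denote $r\,d/dr$. Then
\[
\dot X=Y-X,\qquad\dot Y=Y(2-X)-\tfrac{r^2}2(Y-X).
\]
The function $q=Y-3X+X^2/2=r^3(W'+rW^2/2)$ behaves like $-(\omega^2+2\omega)r^4/10$ near $0$. While $q\le0$, we have $W'<0$ and $W\le(1/\omega+r^2/4)^{-1}$. At a first zero of $q$ we would thus have $Y-X=X(2-X/2)\ge0$, and $\dot q=-X^2/2-r^2(Y-X)/2<0$. This is impossible, and the bounds follow.

As $\omega\to\infty$, in the variable $\sqrt\omega\,r$ the pair $(X,Y)$ converges locally to a positive orbit of $\dot X=Y-X$, $\dot Y=Y(2-X)$. Along it, $\frac12(X-2)^2+Y-2\ln Y$ has derivative $-(X-2)^2$. So the orbit tends to $(2,2)$.
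\end{proof}

In the rest of this section constants may depend on $\omega$, but not on $R$ or $\Lambda$. Put $U^\flat(t)=U^\sharp(t+1)$. Fix a smooth radial cutoff $1_{B_1}\le\zeta\le1_{B_2}$. For $R\ge1$, let $v_R$ be the Keller-Segel solution with datum $U\zeta(\cdot/R)$.

\begin{lemma}\label{lem:v}
The solution $v_R$ is global, its mass function lies in $[0,4r]$, and
\begin{equation}\label{vb}
[v_R](t)\le C\min\{t^{1/4},1,Rt^{-1/2}\}.
\end{equation}
For each $\delta>0$ there is $\delta'>0$, independent of $R$, such that $[v_R-U^\flat](t)\le\delta$ for $t\le\delta'R^2$.
\end{lemma}

\begin{proof}
Let $m$ and $m^\flat$ be the mass functions of $v_R$ and $U^\flat$. The difference $d=m^\flat-m$ solves
\[
d_t=d_{rr}+(m/r^2-2/r)d_r+U^\flat d ,
\]
so $d\ge0$. With $\varrho=|x|+\sqrt{t+1}$, we get $|E[v_R]|\le C/\varrho$ and $m\le C\min(r,R)$. The drift is bounded, so the solution is global. Local boundedness on cylinders of size $c\varrho$ gives $v_R\le C\min(\varrho,R)\varrho^{-3}$, whence \eqref{vb}.

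Let $n\ge3\omega+1$, $L=4n^2+4n+12$ and $G=r^2+L(t+1)$. Since $m\le4r$ and $U^\flat G\le12+3\omega L$, the function $G^n$ is a supersolution. Initially $d\le4r1_{\{r\ge R\}}$, so $d\le4R^{1-2n}G^n$.

Both densities are at most $C\varrho^{-2}$. So only a region $t\ge t_1$, $|y|\le L_1$ matters for the last claim, with $t_1,L_1$ depending on $\delta$. There $d/\sqrt t\to0$ uniformly as $\delta'\to0$. The radial functions $t(v_R-U^\flat)$ are equicontinuous in $y$, so they tend to zero too.
\end{proof}

The next lemma says that a small change of the datum prevents a perturbation from exciting the unstable modes.

\begin{lemma}\label{lem:ctrl}
There are $R_1$ and $\gamma\in(0,1/4)$ such that for $R\ge R_1$ the following holds. For radial $g\in Z$ there are radial $f\in Z$ and $q\in L^\infty(B_{R_1})$, linear in $g$, with
\[
f-A_{v_R}f-e^{t\Delta}q=g,\qquad\|f\|_Z+\sup|q|\le CR^{2\gamma}\|g\|_Z .
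\]
\end{lemma}

\begin{proof}
The solution $U^\sharp$ is periodic, say for $\Lambda=4$. By (F) we can choose $\gamma$ so that $I-A_{U^\sharp}$ is invertible in the norm $\sup t^{-\gamma}[f]$. The inverse commutes with rotations.

We first solve the problem with $U^\flat$ in place of $v_R$, in the norm $\sup(1+t)^{-\gamma}[f]$. By (V) on $(0,1]$, we may assume that $g=0$ for $t\le1$. Let $\tilde g(t)=g(t-1)$, extended by zero, and $\tilde f=(I-A_{U^\sharp})^{-1}\tilde g$. By the semigroup property, $f(t)=\tilde f(t+1)$ and $q=\tilde f(1)$ solve the problem.

Since $q=(A_{U^\sharp}\tilde f)(1)$ and $[U^\sharp]_2$ is bounded, \eqref{bil} gives $|q|\le C(1+|x|)^{-5/2}$ for $g$ of norm one. Truncating $q$ to $B_{R_1}$ thus causes an error $CR_1^{-1/2}$. Replacing $U^\flat$ by $v_R$ for $t\le\delta'R^2$ causes an error $C\delta$. For large $R_1$ and small $\delta$, a Neumann series removes both. This solves the problem up to time $\delta'R^2$. For later times we apply (V) and \eqref{vb}.
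\end{proof}

\subsection{Proof of Proposition~\ref{prop:ks}}
We fix a small $\eta\le1/8$, then a large $\omega$, and then a large $\Lambda\in2^{\mathbb N}$.

\medskip\noindent{\it Step 1: a curve of periodic solutions.}
For $R\in[R_1,\Lambda^\eta]$, let $w_R=\sum_{k\in\mathbb Z}\cS^kv_R$, and let $w_{R,0}$ be its datum. Put $J=(\Lambda^{-1},\Lambda]$. By \eqref{vb}, we have $[w_R-v_R]\le C\Lambda^{-1/4}$ on $J$ and $[w_R]\le C\Lambda^{-1/8}$ on $[\Lambda^{-3/2},\Lambda^{-1}]$. By \eqref{bil}, the defect
\[
r_R=e^{t\Delta}w_{R,0}+\cB(w_R,w_R)-w_R=\sum_{j\ne k}\cB(\cS^jv_R,\cS^kv_R)
\]
satisfies $\|r_R\|_Z\le C\Lambda^{-1/4}$. Moreover, if $\|w-w_R\|_Z\le C\Lambda^{-1/8}$ and $f=f'$ on $J$, then
\begin{equation}\label{loc}
\sup_J[A_wf-A_{v_R}f']\le C\Lambda^{-1/8}(\|f\|_Z+\|f'\|_Z).
\end{equation}
Here the times $s\le\Lambda^{-3/2}$ contribute only $C\Lambda^{-1/4}$ to the integral in \eqref{bil}.

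We look for a solution $w_R+f$, with $f$ radial and periodic, and with datum $w_{R,0}+\sum_k\Lambda^{2k}q(\Lambda^k\cdot)$. The equation is
\[
\mathcal L_R(f,q):=f-A_{w_R}f-\sum_k\cS^ke^{t\Delta}q=r_R+\cB(f,f).
\]
Given a radial periodic $g$, apply Lemma~\ref{lem:ctrl}, restrict $f$ to $J$ and extend it periodically. The terms with $k\ne0$ in the last sum are $O(\Lambda^{-1/4}\sup|q|)$ on $J$. By \eqref{loc}, we obtain an operator $\mathcal R_R$ with
\[
\|\mathcal R_R\|\le C\Lambda^{1/16},\qquad\|\mathcal L_R\mathcal R_R-I\|\le C\Lambda^{-1/16}.
\]
So the contraction principle gives a solution with $\|f\|_Z+\sup|q|\le C\Lambda^{-3/16}$.

We need analytic dependence on a parameter. Put $R=R_1+\theta(\Lambda^\eta-R_1)$, $\theta\in[0,1]$. By (V), $w_R$ is continuous in $\theta$ with values in $Z$, and $|x|^2w_{R,0}$ is continuous with values in $L^\infty$. Replace $w_R$, $w_{R,0}$ and $\mathcal R_R$ by their Bernstein polynomials in $\theta$, of high degree. The bounds above persist. For the last one, note that $\mathcal R_R$ is also an approximate right inverse of $\mathcal L_{R'}$ for $R'$ near $R$.

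The contraction principle now gives periodic solutions $\bar u_\theta$, analytic in $\theta$, with $\|\bar u_\theta-w_R\|_Z\le C\Lambda^{-3/16}$. Their data are the periodizations of $U\zeta_\theta+q_\theta$, where $\zeta_\theta$ is a convex combination of the cutoffs. For large $\Lambda$ this function is at least $\frac12U1_{B_{R_1}}$. So $|x|^2\bar u_{\theta,0}$ lies between two positive constants. Since $r^2U\le12$, the integral in \eqref{avg} is at most $C+48\pi\eta\ln\Lambda$. Thus \eqref{avg} holds if $48\pi\eta\le c_0/2$ and $\Lambda$ is large.

\medskip\noindent{\it Step 2: for $\theta=0$ there is no characteristic value in $|z|\le1$.}
Otherwise there is a solution of $f=A_{\bar u_0}f$, where $\bar u_0$ denotes here the solution with $\theta=0$, such that $\sup_{t\le\Lambda}[f]=\sup_J[f]=1$. By \eqref{loc}, $[f-A_{v_{R_1}}(1_Jf)]\le C\Lambda^{-1/8}$ on $J$. For large $\Lambda$ this contradicts (V).

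\medskip\noindent{\it Step 3: for $\theta=1$ there is a characteristic value in $|z|<1$.}
Let $f$ solve the linearized equation for $t>1$, starting from a radial nonnegative bump. If the claim fails, $(I-\hat A)^{-1}$ is holomorphic in the unit disc, and so $\|f_j\|=O((3/2)^j)$.

Let $\bar m$ be the mass function of the periodic solution, and put $X=\bar m/r$ and $Y=\bar m_r$. Let $d=t^{-1/2}\int_0^rfs^2ds$. In the variables $\tau=\ln t$ and $y=r/\sqrt t$,
\[
d_\tau=\mathcal Md:=d_{yy}+\Big(\frac{X-2}y+\frac y2\Big)d_y+\Big(\frac Y{y^2}-\frac12\Big)d ,
\]
and $d>0$ by the maximum principle. We use two subsolutions.

For $1\le y\le2$ we have $|X|\le5$ and $Y\ge-1$ at all times. Hence $\mathcal M\sin^2\pi y\ge-C_0\sin^2\pi y$ there, with an \emph{absolute} constant $C_0$.

By Lemmas~\ref{lem:U} and~\ref{lem:v}, there are $t_1,\delta'$, independent of $\Lambda$, such that $X$ and $Y$ are within $1/10$ of $2$ for $t_1\le t\le\delta'R^2$ and $\rho\le y\le e^{2\pi}\rho$. The function $\psi=y^{1/2}\sin^2(\frac12\ln(y/\rho))$ vanishes at both endpoints. It satisfies $\psi''+2\psi/y^2\ge\frac12y^{-3/2}$ and $|\psi'|\le y^{-1/2}$. For small $\rho$ we deduce
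\[
\mathcal M\psi\ge\tfrac14y^{-3/2}\ge\ell\psi,\qquad\ell=e^{-4\pi}/(4\rho^2).
\]

We compare with $\psi$ during this time interval, and with $\sin^2\pi y$ during the rest of the period. Each transition costs a constant, by Harnack's inequality. So in each period $\min_{[1,2]}d$ is multiplied by at least $cR^{2\ell}\Lambda^{-2C_0}=c\Lambda^{2(\ell\eta-C_0)}$. Choose $\omega$ so that $\ell\eta\ge C_0+1$. For large $\Lambda$ the factor exceeds $2$, a contradiction.

\medskip\noindent{\it Step 4: avoiding the unit circle.}
Let $r(\theta)$ be the least modulus of a characteristic value, truncated at $2$. By (F) it is continuous, and $r(0)>1>r(1)$. Choose $\theta_1$ with $r(\theta_1)<1$ and $r>1/2$ on $[0,\theta_1]$.

Let $\mathcal Z$ be the set of $\theta\in[0,\theta_1]$ for which two characteristic values, possibly equal, have product $1$. Such values have modulus less than $2$. So $\mathcal Z$ is locally the zero set of $\prod_{i,j}(1-z_iz_j)$, where the $z_i$ are the zeros of $D$ inside a fixed zero-free circle of radius in $(2,3)$. This symmetric function is analytic in $\theta$. Since $0\notin\mathcal Z$, the set $\mathcal Z$ is finite.

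Take $\theta\notin\mathcal Z$ close to $\theta_1$. The characteristic values are symmetric under conjugation, so none has $z\bar z=1$. \qed

\section{Non-uniqueness of weak solutions}\label{sec:nu}

\subsection{Proof of Theorem~\ref{thm:nu}: initial data}
From now on $\bar u$ and $\bar u_0$ are the solution and the datum of Proposition~\ref{prop:ks}. The parameters are chosen in this order:
\[
\kappa\le\tfrac12\text{ and }\eps;\qquad c_0,\text{ hence }\bar u;\qquad\xi_0;\qquad\chi\text{ large};\qquad k_0\text{ large};\qquad T\in\Lambda^{-2\mathbb N}\text{ small}.
\]
The numbers $\kappa,\eps,c_0$ and the constants $c,C$ depend only on $\Omega$. The constants $C_*$ may also depend on $\bar u$, but not on $\chi,k_0,T$. Let $N$ be an even integer with $\chi^{10}\le N\le2\chi^{10}$, and put
\[
s_1=\chi^{2/\kappa},\qquad M(s)=(1+s_+/s_1)^\kappa,\qquad S_k=k^{1-\kappa/3},\qquad\rho_k=2^{-k}e^{-S_k}.
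\]
Then $\sum_k(S_kM(S_k))^{-1}<\infty$. We require $S_{k_0}\ge s_1$ and $N\sqrt T\le2^{-k_0}$.

Define $\ell_n$ by $\ell_nM(\ln(1/\ell_n))=2^{-n}$, so that $1/4\le\ell_{n+1}/\ell_n\le1/2$. Build a Cantor set in $[0,1]$ by keeping the two end subintervals of length $\ell_{n+1}$ in each interval of length $\ell_n$. Give mass $2^{-n}$ to each interval of generation $n$.

For $k\ge k_0$, divide the shell $\cA_k=\{2^{-k-1}\le\max_i|x_i|<2^{-k}\}$ into cubes $Q$ of side $2^{-k}/N$. Put $m_Q=\int_Q\bar u_0$ and $l_Q=m_Q/\eps$. Both are comparable to $2^{-k}N^{-3}$, with constants $C_*$. Let $\fm_Q$ be a copy of the Cantor measure with mass $m_Q$, placed on a segment of length $l_Q$ centered in $Q$. Then
\begin{equation}\label{cantor}
c\eps rM(\ln(l_Q/r))\le\fm_Q(B_r(x))\le C\eps rM(\ln(l_Q/r)).
\end{equation}
The upper bound holds for all $x$ and $r$, and the lower one for $x\in\supp\fm_Q$ and $r\le l_Q$. These two constants are absolute.

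Let $u_0^Q$ be the average of $\fm_Q$ over balls of radius $\rho_k$. The data are
\[
u_0=1+\sum_Qu_0^Q,\qquad\Phi_0=\Psi(0),
\]
with $\Psi$ as in \eqref{ell}. We have $\int_{B_r}u_0\le C_*r$, and $u_0\le1+CM(S_k)\rho_k^{-2}$ on $\cA_k$. Since $S_k=o(k)$, we get $u_0\in L^p$ for all $p<3/2$. Hence $\beta_\chi(\Phi_0)\in L^p$ and $\Phi_0\in W^{2,p}$, and Hypothesis~\ref{hyp} holds.

\subsection{Proof of Theorem~\ref{thm:nu}: a priori estimates}
Let $u$ solve \eqref{FP} for any $K$-admissible pair, with $K=C_*$. Fix $t\le T$. For $Q\subset\cA_k$ put
\[
\tau_k=\sqrt t+\rho_k,\qquad s_k=\ln(2^{-k}/\tau_k),\qquad s_Q=\ln(l_Q/\tau_k).
\]
Let $Q'$ be the cube concentric with $Q$ and of half its side. If $x\notin Q'$, or if the side of $Q$ is at most $2\sqrt t$, then $P_t*u_0^Q(x)\le CP_t*(\bar u_01_Q)(x)$. So \eqref{maj} gives
\begin{equation}\label{dec}
u(x,t)\le C_*(|x|+\sqrt t)^{-2}+CP_t*u_0^Q(x).
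\end{equation}
The last term is present only if $x\in Q'$ and the side of $Q$ exceeds $2\sqrt t$. In particular it is absent for $|y|\le N$. Since $P_t*u_0^Q\le CP_{\tau_k^2}*\fm_Q$, dyadic summation of \eqref{cantor} yields
\begin{equation}\label{dust}
P_t*u_0^Q\le\frac{C\eps M(s_Q)}{\tau_k^2},\qquad\int_{B_r(x)}P_t*u_0^Q\le C\eps M(s_Q)r,\qquad|x|^{-2}*P_t*u_0^Q\le\frac{C\eps M(s_Q)}{\tau_k}.
\end{equation}

We first show that $\Psi$ saturates near the Cantor sets which are still concentrated.

\begin{lemma}\label{lem:sat}
For a suitable $\kappa=\kappa(\Omega)$ the following holds. If $s=s_Q\ge s_1$ and $x_0\in\supp\fm_Q$, then $\chi-\Psi\le C\chi s^{-\kappa}$ in the ball with center $x_0$ and radius $\tau_ke^{\sqrt s}$.
\end{lemma}

\begin{proof}
All balls in this proof are centered at $x_0$. Put $M=M(s)$ and $r_j=\tau_ke^j$, where $2\sqrt s\le j\le s/2$. Let $V_j=\Gamma[u1_{B_{r_j/2}}]$. By \eqref{dec} and \eqref{dust},
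\[
V_j\le C_2\eps Mj\ \text{ everywhere},\qquad V_j\le C_2\eps M\ \text{ on }\partial B_{r_j}.
\]

Let $r_{j/2}\le r\le r_j$. By \eqref{cantor} and \eqref{dec}, $\int_{B_r}u(t')\le C\eps Mr$ for all $t'\le t$, while $\int_{B_{r/2}}u_0\ge c\eps Mr$. Test \eqref{FP} with a cutoff between these two balls. The change of mass is at most $C_*(\sqrt t/r+t\sup|\alpha|)\eps Mr$, and $\sqrt t/r\le e^{-\sqrt s}$. Hence $\int_{B_r}u(t)\ge c\eps Mr$. Integrating against $dr/r^2$, we get $V_j\ge c_2\eps Mj$ on $B_{r_{j/2}}$, with $c_2\le C_2$.

Let $g=\chi-\Psi$, and suppose that $g\le G$ on $B_{r_j}$, where $\chi/s\le G\le\chi$. Set $L=\chi\ln(4s)$ and
\[
\bar g=G\Big(1+\frac1{2j}-\frac{V_j}{2C_2\eps Mj}\Big)+\frac L6\big(r_j^2-|x-x_0|^2\big).
\]
Then $\bar g\ge G/2$ in $B_{r_j}$, and $\bar g\ge G$ on its boundary. As $j\ge\chi^2$, we have $G\le2C_2\eps Mj$, so $\Delta\bar g\le u-L$. Where $g>\bar g$ we have $\beta_\chi(\Psi)\le L$, so $\Delta g\ge u-L$. Thus $g\le\bar g$.

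Since $r_j^2\le e^{-s}$, it follows that $g\le(1-c_2/(4C_2))G$ on $B_{r_{j/2}}$. We start from $G=\chi$ and $j=s/2$, and halve $j$ as long as $j\ge2\sqrt s$. There are $\frac12\log_2s+O(1)$ steps, during which $G\ge\chi/s$. The claim follows, with $\kappa$ depending only on $c_2/C_2$.
\end{proof}

Next we show that $\Psi$ does not saturate near the origin. This is where \eqref{avg} is used. Put $d_0=\frac12\operatorname{dist}(0,\partial\Omega)$.

\begin{lemma}\label{lem:free}
If $c_0=c_0(\Omega)$ is small, then $\Psi\le\chi-1$ for $|y|\le N$ and for $|x|\ge d_0$.
\end{lemma}

\begin{proof}
Put $\hat s_k=\ln(2^{-k}/\sqrt t)$. Call $k\ge k_0$, and the cubes of $\cA_k$, \emph{outer} if $\hat s_k\ge\chi^{1/4}$, and \emph{inner} otherwise. For outer cubes, $s_k\ge\min(\hat s_k,S_k)-1$ and $s_Q\ge\frac34s_k$. Let $T_Q$ be the neighborhood of $\supp u_0^Q$ of width $d_k=\tau_ke^{s_k/4}$. Integrating \eqref{cantor} over $6d_k\le r\le l_Q$ gives
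\[
\Gamma[u_0^Q]\ge c_3\eps s_kM(s_k)\quad\text{on }T_Q .
\]
Define
\[
h_k=\chi^{1/2}\min(\hat s_k,s_1)^{\kappa/8}\in[\chi^{1/2},\chi^{3/4}],\qquad\vartheta_k=\frac{h_k}{c_3\eps s_kM(s_k)},\qquad\varrho_1=\sum_{Q\text{ outer}}\vartheta_ku_0^Q .
\]
The sequence $p_k=2^k\int_{\cA_k}\bar u_0$ is periodic, and its mean is at most $Cc_0$ by \eqref{avg}. We claim that, for outer $k$ and with sums over outer $j$,
\begin{equation}\label{sum}
\sum_j\vartheta_jp_j\min(1,2^{j-k})\le(Cc_0+C_*\chi^{-1/4})h_k,\qquad\sum_j\vartheta_jp_j\le C\chi^{3/4}.
\end{equation}
Indeed, $(s_jM(s_j))^{-1}\le C(\hat s_jM(\hat s_j))^{-1}+C(S_jM(S_j))^{-1}$. The second terms contribute at most $1$ if $k_0$ is large. For the first ones, the function $\phi(s)=\min(s,s_1)^{\kappa/8}/(sM(s))$ is decreasing, and $\int_0^s\phi\le(9/\kappa)\min(s,s_1)^{\kappa/8}$. Summing over full periods gives
\[
\sum_{j\ge k}p_j\phi(\hat s_j)\le Cc_0\int_0^{\hat s_k}\phi+C_*\phi(\chi^{1/4}),\qquad\sum_{j<k}p_j\phi(\hat s_j)2^{j-k}\le C_*\phi(\hat s_k).
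\]
This proves \eqref{sum}.

For $x\in T_Q$ we use $|x'|^{-1}-|x-x'|^{-1}\le\min(|x'|^{-1},2|x||x'|^{-2})$ on all the other cubes. If $c_0$ is small, \eqref{sum} gives
\[
\Gamma[\varrho_1](x)-\Gamma[\varrho_1](0)\ge h_k/2\ge\chi^{1/2}/2\quad\text{on }T_Q .
\]
Moreover, $\Gamma[\varrho_1](0)\le C\chi^{3/4}$. For $|y|\le N$ we have $\Gamma[\varrho_1](x)-\Gamma[\varrho_1](0)\le C\chi Ne^{-\chi^{1/4}}\le1$.

Outside the sets $T_Q$, \eqref{maj} gives $u\le C+\varrho_2$, where
\[
\varrho_2=C_*\sqrt tP_t+C\sum_{Q\text{ inner}}P_t*u_0^Q+C\sum_{Q\text{ outer}}\big(P_t1_{\{|x|\ge d_k\}}\big)*u_0^Q .
\]
For $|y|\le N$, the potentials of these three terms are bounded respectively by
\[
C_*,\qquad C\int_{|x'|\le Ce^{\chi^{1/4}}\sqrt t}\frac{\bar u_0(x')\,dx'}{|x-x'|+\sqrt t}\le C_*\chi^{1/4},\qquad C_*\sum_{k\text{ outer}}e^{-3s_k/4}\le1 .
\]

Let $\varrho=\varrho_1+\varrho_2$. For large $k_0$ and small $T$, both $\Gamma[\varrho]$ and $|\nabla\Gamma[\varrho]|$ are at most $1$ for $|x|\ge d_0$. Fix a smooth $\psi\ge0$ with $\partial_n\psi=1$, and set
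\[
\Psi^+=\chi-\chi^{1/3}+\Gamma[\varrho]-\Gamma[\varrho](0)+\psi .
\]
Then $\partial_n\Psi^+\ge0$, $\Psi^+\ge\chi/2$ in $\Omega$, and $\Psi^+\ge\chi$ on every $T_Q$. Hence, where $\Psi^+<\chi$,
\[
-\Delta\Psi^++\beta_\chi(\Psi^+)\ge\varrho_2-C+\chi\ge u .
\]
Testing with $(\Psi-\Psi^+)_+$ gives $\Psi\le\Psi^+$. In both regions of the statement, $\Psi^+\le\chi-\chi^{1/3}+C_*\chi^{1/4}\le\chi-1$.
\end{proof}

\begin{lemma}\label{lem:grad}
If $\eps=\eps(\Omega)$ is small, then
\begin{align}
\sqrt t\,|\nabla\Psi|&\le\eps_1/4&&\text{for }|y|\ge\chi^2,\label{far}\\
\sqrt t\,\big|\nabla\Psi-E[u1_{\{|y|\le N\}}]\big|&\le C_*\chi/N&&\text{for }|y|\le\chi^2.\label{core}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{dec}, $0\le\Gamma[u1_{\{|y|\le N\}}]\le C_*\ln N$. By Lemma~\ref{lem:free}, the difference between $\Psi$ and this potential has Laplacian bounded by $\chi\ln(2\chi)$ in $B_{N\sqrt t}$. For small $T$, the interior gradient estimate gives \eqref{core}. For $|x|\ge3d_0/2$, the same lemma and linear elliptic estimates bound $\nabla\Psi$ uniformly in $t$. So \eqref{far} holds there.

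At the remaining points we use the following inequality, for a ball $B=B_r(x_0)\subset\Omega$:
\begin{equation}\label{gl}
|\nabla\Psi(x_0)|\le C\sup|E[u1_B]|+\frac Cr\sup_B(\chi-\Psi)+C\chi .
\end{equation}
To prove it, let $h=\partial_i(\Psi-\Gamma[u1_B])$. Then $\Delta h=\beta_\chi'(\Psi)(h+E_i[u1_B])$ in $B$, so $(|h|-\sup|E[u1_B]|)_+$ is subharmonic. It remains to bound the mean of $|\nabla\Psi|$ on $B_{r/2}(x_0)$ by the last two terms of \eqref{gl}. This follows by testing \eqref{ell} with $\chi-\Psi$ times a squared cutoff, since $u\ge0$ and $(\chi-\Psi)\beta_\chi(\Psi)\le2\chi^2$.

Let $|x_0|\ge\chi^2\sqrt t$, and first take $r=\chi^{3/2}\sqrt t$. In \eqref{dec}, a cube of side at most $\chi^2\sqrt t$ contributes at most $m_Qt^{-3/2}\le C_*\chi^2N^{-2}/t$. The ball meets $Q'$ for at most one larger cube $Q$. So $u\le C_*\chi^{-4}/t+CP_t*u_0^Q$ in $B$. Apart from the contribution of $Q$, the right-hand side of \eqref{gl} is at most $C_*\chi^{-1/2}/\sqrt t$. Write $s=s_Q$ and $M=M(s)$. There are three cases.

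If $s\le s_1$, then $M\le2$, and $Q$ contributes at most $C\eps/\sqrt t$ by \eqref{dust}.

If $s>s_1$ and $\operatorname{dist}(x_0,\supp\fm_Q)\ge\frac12\tau_ke^{\sqrt s}$, then $P_t*u_0^Q\le CM\tau_k^{-2}e^{-\sqrt s}$ in $B$. This contribution is negligible.

Otherwise we apply \eqref{gl} with $r=\tau_k(\chi s^{-\kappa}/M)^{1/2}\le\tau_k$ instead. By Lemma~\ref{lem:sat}, \eqref{dust} and $M\le2(s/s_1)^\kappa$,
\[
|\nabla\Psi(x_0)|\le C(\chi Ms^{-\kappa})^{1/2}/\tau_k+C\chi\le C\chi^{-1/2}/\sqrt t .
\]
In all cases \eqref{far} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nu}: the fixed point}
By Proposition~\ref{prop:ks} and (F), $I-A_{\bar u}$ is invertible in $Z$, and also in the norm $\sup t^\gamma[f]$ for some small $\gamma>0$. Moreover, there is a real solution of $f_*=A_{\bar u}f_*$ with $\sup_{t\le T}[f_*]=1$. We obtain it by rescaling a fixed one, which is possible since $T\in\Lambda^{-2\mathbb N}$. Choose in the same way a point $(x_*,t_*)$, $t_*\le T$, where $f_*\ne0$, and set $\ell(g)=g(x_*,t_*)/f_*(x_*,t_*)$.

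Let $\mathcal K$ be the set of triples $(e,a,\xi)$, with $e,a$ continuous on $\overline\Omega\times(0,T]$, such that
\[
|\xi|\le\xi_0,\qquad|a|\le\sup|\alpha|,\qquad\sqrt t\,|e|\le\eps_1/2,\qquad\{\hat e\}_{1/2}\le\xi_0^2,
\]
where $\hat e=e1_{\{|y|\le\chi^2\}}$. This set is closed and convex for the norm $\sup t^\gamma(\sqrt t|e|+|a|)+|\xi|$.

If $\xi_0$ is small, then by \eqref{bil} the equation
\[
f=\xi f_*+(I-A_{\bar u})^{-1}1_{\{t\le T\}}\big(\cB(f,f)+\cD((\bar u+f)\hat e)\big)
\]
has a unique solution on $(0,T]$ with $[f]\le2\xi_0$. It satisfies $[f-\xi f_*]\le C_*\xi_0^2$. The contraction estimate also holds with the weight $t^\gamma$, so $f$ depends continuously on $(e,\xi)$. The function $w=\bar u+f$ solves
\[
w=e^{t\Delta}\bar u_0+\cD\big(w(E[w]+\hat e)\big),\qquad[w]_2\le C_* .
\]
Therefore $b=E[w]+e$ and $a$ form a $K$-admissible pair with $K=C_*$. Let $u$ and $\Phi$ be the corresponding solutions of \eqref{FP} and \eqref{CH}.

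\begin{lemma}\label{lem:conv}
As $\chi\to\infty$, we have $\|u1_{\{|y|\le N\}}-w\|_Z\to0$ on $(0,T]$, uniformly over $\mathcal K$.
\end{lemma}

\begin{proof}
Both functions are bounded by $C_*t^{-1}(1+|y|)^{-2}$. So it suffices to prove that $t(u-w)\to0$ uniformly for bounded $y$. If not, take a sequence of counterexamples, and rescale by powers of $\cS$ so that the bad times lie in $(\Lambda^{-2},1]$.

The rescaled data $u_0$ converge to $\bar u_0$ locally as measures, and the rescaled $a$ tends to $0$. The drifts of $u$ and $w$ agree for $|y|\le\chi^2$. Along a subsequence, they converge locally weakly-$*$ to some $b$ with $\{b\}_{1/2}\le C_*$. By H\"older estimates, $u$ and $w$ converge locally uniformly for $t>0$. Both limits attain the datum $\bar u_0$ in distributions, because the mass in $B_r$ is at most $C_*r$ and $|b|\le C_*/\sqrt t$.

The difference $d$ of the limits thus satisfies $[d]_2\le C_*$ and $d=\cD(db)$. By \eqref{bil}, $[d]_{5/2}\le C_*$. So $\mathcal I(t)=\int|d|(1+|x|^2)^{-1}dx\le C_*t^{1/4}$. Kato's inequality gives $\mathcal I'\le C_*t^{-1/2}\mathcal I$. Hence $d=0$, a contradiction.
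\end{proof}

For $|\varsigma|\le\xi_0/2$ define
\[
\mathcal T(e,a,\xi)=\big(\nabla\Phi-E[w],\ \alpha(\Phi/\chi,u/\chi^2),\ \varsigma+\xi-\ell(u-\bar u)\big).
\]
We check that $\mathcal T$ maps $\mathcal K$ into itself. By \eqref{quasi}, for small $T$ we may replace $\nabla\Phi$ by $\nabla\Psi$ with an arbitrarily small error.
\begin{itemize}
\item For $|y|\ge\chi^2$, we use \eqref{far} and $\sqrt t|E[w]|\le C_*\chi^{-2}$.
\item For $|y|\le\chi^2$, \eqref{core} and Lemma~\ref{lem:conv} show that the new value of $\{\hat e\}_{1/2}$ tends to $0$ as $\chi\to\infty$.
\item By Lemma~\ref{lem:conv}, $|\xi-\ell(u-\bar u)|\le C_*\xi_0^2+o(1)\le\xi_0/2$.
\end{itemize}
By Lemma~\ref{lem:map} and the local H\"older continuity of $w$, the map $\mathcal T$ is continuous and compact. Schauder's theorem gives a fixed point. It satisfies \eqref{close}, so it is a weak solution, and $\ell(u-\bar u)=\varsigma$. The data do not depend on $\varsigma$. Different values of $\varsigma$ therefore give different solutions with the same data.

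\subsection{Proof of Theorem~\ref{thm:nu}: entropy and energy identities}
Properties (a) and (b) follow from \eqref{maj}, \eqref{W26} and Lemma~\ref{lem:map}. For $t>0$, $u$ is continuous and positive, and locally in time $u\in L^2(V)\cap H^1(V')$ and $\Phi\in H^1(V)$. Hence \eqref{ent} and \eqref{ene} hold on every interval $[s,t]$ with $s>0$. By (a) and \eqref{quasi}, $\mathcal E(s)\to\mathcal E(0)$, which proves \eqref{ene}.

Testing \eqref{FP} with $(u+\delta)^{-1}$ and letting $\delta\to0$ gives
\[
-\io\ln u(t)+\frac12\int_0^t\|\nabla\ln u\|_2^2\le-\io\ln u_0+C_\chi t ,
\]
where $C_\chi$ depends on the data. Since $u_0\ge1$, we have $(\ln u(t))_+\to\ln u_0$ in $L^1$. The inequality then forces $(\ln u(t))_-\to0$ in $L^1$. So $\ln u$ has the regularity stated in (c), and \eqref{ent} holds up to $t=0$.

The two identities imply the inequalities of \cite[Def.~2.3]{LRS}, with constants bounded in terms of the data. The remaining regularity conditions of that definition follow from \eqref{ent}, \eqref{ub} and Lemma~\ref{lem:CH}. \qed

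\end{document}
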